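\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\hy}{\hat{y}}
\newcommand{\DT}{\mathsf{DT}}
\newcommand{\VP}{\mathsf{VP}}
\newcommand{\VBP}{\mathsf{VBP}}

\title{Cluster expansion formulas from Donaldson--Thomas transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a cluster expansion formula for all cluster monomials in all skew-symmetrizable cluster algebras. It recovers the $F$-polynomial from the $g$-vector and the Donaldson--Thomas transformation by solving a Wiener--Hopf equation in one variable, and it uses no mutation sequence leading to the cluster monomial. Given one reddening sequence, we deduce that every $F$-polynomial has an arithmetic circuit of polynomial size and is a weighted sum over the perfect matchings of a planar bipartite graph of quasi-polynomial size. We also show that $F$-polynomials are complete for Valiant's class $\VP$. Hence graphs of polynomial size, which exist for triangulated surfaces, do not exist in general unless $\VP=\VBP$.
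\end{abstract}

\maketitle

\section{Introduction}

A cluster algebra \cite{FZ1} is generated by cluster variables, which are defined recursively by mutations. With principal coefficients, each cluster monomial can be written as $x^gF(\hy)$, where $g$ is an integer vector, its \emph{$g$-vector}, and $F$ is a polynomial, its \emph{$F$-polynomial} \cite{FZ2}. The vector $g$ determines $F$ \cite{GHKK}. The problem of finding a cluster expansion formula is to make this dependence explicit.

For triangulated surfaces there is a very satisfactory answer. Musiker, Schiffler and Williams \cite{MSW} write $F$ as a sum over the perfect matchings of a snake graph. Yurikusa \cite{Y} treats all tagged arcs uniformly by perfect matchings of angles, or equivalently by perfect matchings of a small planar bipartite graph. Besides being positive, these formulas have two useful features. They start from the arc, so no mutation sequence has to be found. They are also \emph{small}: although $F$ may have exponentially many terms, the size of the graph is governed by the number of crossings of the arc, and the sum is a determinant (see also \cite{DL}).

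The general formulas known to us lack at least one of these features. The recursion of \cite{FZ2} and Gupta's formula \cite{Gu} need a mutation sequence leading to the given variable. Formulas in terms of quiver Grassmannians \cite{CC,CK,DWZ} or broken lines \cite{GHKK} do not, but they describe $F$ one term at a time.

Our first aim is a formula that starts from the $g$-vector and holds in every skew-symmetrizable cluster algebra (Theorem \ref{main}). Our second aim is to prove that it is small as soon as one reddening sequence is given (Theorem \ref{circuit}). This applies to all cluster monomials, however far they are from the initial seed. Our third aim is to determine how far small perfect matching formulas extend beyond surfaces (Corollary \ref{matching} and Theorem \ref{complete}).

The remainder of this section contains the statements and an example. Section \ref{prelim} collects the facts that we use. We prove the formula in Section \ref{pfmain}, the size bounds in Section \ref{pfcircuit}, and the completeness theorem in Section \ref{trees}.

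\subsection{Our expansion formula}

Let $B=(b_{ij})$ be an $m\times m$ integer matrix, and let $d_1,\dots,d_m$ be positive integers with $d_ib_{ij}=-d_jb_{ji}$. A \emph{reddening sequence} is a sequence of mutations from the initial seed to a seed whose $g$-vectors are $-e_1,\dots,-e_m$ in some order. Such sequences exist for acyclic matrices and for large classes of cluster algebras from surfaces and Lie theory \cite{GS,KD,SW}.

If $B$ has a reddening sequence, we denote by $D_i$ the $F$-polynomial of the cluster variable with $g$-vector $-e_i$. These $m$ polynomials describe the \emph{Donaldson--Thomas transformation} of $B$. For arbitrary $B$ they are still defined, as formal power series in $y_1,\dots,y_m$ with constant term $1$ (Definition \ref{defDT}).

Let $\lambda$ be a new variable, and put
\[
R=\bQ[\lambda^{\pm1}][[y_1,\dots,y_m]],\qquad
R^+=\bQ[\lambda][[y_1,\dots,y_m]],\qquad
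R^-=\bQ[\lambda^{-1}][[y_1,\dots,y_m]].
\]
In any of our rings, $\fm$ denotes the ideal generated by $y_1,\dots,y_m$. Fix $g\in\bZ^m$. For an $m$-tuple $P=(P_i)$ of elements of $1+\fm\subset R$, we define $Y(P)=(Y_1(P),\dots,Y_m(P))$ by
\begin{equation}\label{defY}
Y_j(P):=\lambda^{-d_jg_j}\,y_j\prod_{i=1}^mP_i^{b_{ij}}.
\end{equation}

\begin{definition}\label{defWH}
We call $P$ a \emph{Wiener--Hopf factor} for $g$ if, for all $i$,
\begin{enumerate}
\item $P_i\in R^+$ and $P_i|_{\lambda=1}=1$,
\item $D_i(Y(P))/P_i\in R^-$.
\end{enumerate}
\end{definition}

Let $\pi\colon R\to R^+$ act on the coefficient of each monomial in $y$ by the linear map
\[
\pi(\lambda^k)=\lambda^k-1\quad(k>0),\qquad \pi(\lambda^k)=0\quad(k\le0).
\]

\begin{theorem}\label{main}
Let $B$ be any skew-symmetrizable matrix.
\begin{enumerate}
\item Every $g\in\bZ^m$ has a unique Wiener--Hopf factor $P$. Modulo $\fm^{N+1}$, it is obtained from $(1,\dots,1)$ by applying $N$ times the map
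\begin{equation}\label{iteration}
P\longmapsto\Bigl(\exp\pi\bigl(\log D_i(Y(P))\bigr)\Bigr)_{1\le i\le m}.
\end{equation}
\item If $g$ is the $g$-vector of a cluster monomial, then its $F$-polynomial is
\[
F=\prod_{i=1}^m\bigl(P_i|_{\lambda=0}\bigr)^{g_i}.
\]
\end{enumerate}
\end{theorem}

Thus the $m$ series $D_i$ produce all $F$-polynomials by a single rule.

Two known ideas lie behind the proof. One is the factorization of the Donaldson--Thomas transformation according to the sign of a stability parameter \cite{R,KS1,Nag,GHKK}. The other is the passage from wall-crossing to a Riemann--Hilbert problem in a spectral parameter, due to Gaiotto, Moore and Neitzke \cite{GMN} (see also \cite{KS2}). We use the $g$-vector itself to introduce the spectral parameter. A factorization in a group of automorphisms in $m$ variables then becomes an equation for $m$ functions of $\lambda$. This equation involves no differentiation and no extraction of coefficients in the individual variables $y_j$, which is the source of the size bounds below.

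\subsection{Example}

Consider the Kronecker matrix, with $b_{12}=2=-b_{21}$ and $d_1=d_2=1$. Here
\[
D_1=1+y_1(1+y_2)^2,\qquad D_2=1+y_2.
\]
Take $g=(-2,3)$, so that $Y_1=\lambda^2y_1P_2^{-2}$ and $Y_2=\lambda^{-3}y_2P_1^2$. We claim that the Wiener--Hopf factor is
\[
P_1=\frac{P_2^2+y_1\lambda^2}{1+y_1},\qquad P_2=\frac{1+c\lambda}{1+c},\qquad\text{where}\quad c=\frac{y_1^2y_2}{(1+y_1)^2}.
\]
Condition (1) is clear. The Laurent polynomial $D_2(Y)$ has top degree $1$ in $\lambda$ and vanishes at the zero of $P_2$. So $D_2(Y)/P_2$ is a polynomial in $\lambda^{-1}$. Then $D_1(Y)=1+y_1\lambda^2(D_2(Y)/P_2)^2$ has top degree $2$. It vanishes at both zeros of $P_1$, where $D_2(Y)=1$ and $P_2^2=-y_1\lambda^2$. This proves condition (2). Theorem \ref{main} gives
\[
F=\bigl((1+c)^2(1+y_1)\bigr)^{2}(1+c)^{-3}=1+2y_1+y_1^2+y_1^2y_2,
\]
in agreement with the five perfect matchings of the corresponding snake graph.

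\subsection{Our results on circuits and perfect matchings}

An \emph{(arithmetic) circuit} computes a polynomial from variables and constants by additions and multiplications, where intermediate results may be reused. Its \emph{size} is the number of operations. All constants implied by the $O$-notation are absolute.

\begin{theorem}\label{circuit}
Suppose that $B$ has a reddening sequence of length $L$. Let $\beta\ge2$ bound the absolute values of the entries of the extended exchange matrices along it. Let $F$ be the $F$-polynomial of a cluster monomial with $g$-vector $g\ne0$, let $N\ge\max(2,\deg F)$, and put $W=\max_i|d_ig_i|$. Then $F$ is computed by a circuit over $\bQ$ of size $O(s)$, where
\[
s:=Lm\,N^5W^2\log_2\beta .
\]
The circuit is constructed explicitly from $B$, the reddening sequence, $g$ and $N$.
\end{theorem}

A \emph{perfect matching formula} for a polynomial $F$ is a planar bipartite graph, with each edge $a$ weighted by a variable or a constant $\mathrm{wt}(a)$, such that
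\[
F=\sum_{E}\prod_{a\in E}\mathrm{wt}(a),
\]
where $E$ runs over the perfect matchings of the graph. Its size is the number of vertices.

\begin{corollary}\label{matching}
In the situation of Theorem \ref{circuit}, the following hold.
\begin{enumerate}
\item $F$ has a perfect matching formula of size $s^{O(\log N)}$ with rational constants.
\item If $F$ has $K$ monomials, then all of them and their coefficients can be found with $(sK)^{O(1)}$ arithmetic operations and comparisons in $\bQ$.
\end{enumerate}
\end{corollary}

For acyclic quivers we obtain the following statement about quiver Grassmannians.

\begin{corollary}\label{acyclic}
Let $Q$ be an acyclic quiver with $m$ vertices and at most $\beta$ arrows between any two of them, where $\beta\ge2$. Let $M$ be a rigid complex representation of $Q$ of total dimension $N\ge2$. Then $\sum_e\chi(\mathrm{Gr}_e(M))\,y^e$ is computed by a circuit of size $O(m^2N^7\beta^2\log\beta)$, constructed from $Q$ and the dimension vector of $M$.
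\end{corollary}

Rigidity matters here. For a generic representation of dimension vector $(1,\dots,1)$ of a bipartite quiver, the same sum at $y=(1,\dots,1)$ is the number of independent sets of the underlying graph. Computing this number is $\#\mathsf{P}$-complete \cite{PB}.

\subsection{Our result on the limits of perfect matching formulas}

Let $T$ be a rooted tree and $n\ge1$. The quiver $Q_{T,n}$ has vertex set $T\times\{1,\dots,n\}$ and arrows
\[
(v,h)\to(v,h+1),\qquad (u,h)\to(v,h),\qquad (v,h+1)\to(u,h),
\]
where $u$ is the parent of $v$. We order its vertices by setting $(u,h)\le(v,h')$ if $h\le h'$ and $u$ lies on the path from the root to $v$. Put
\[
F_{T,n}:=\sum_{I}\ \prod_{(v,h)\in I}y_{v,h},
\]
where $I$ runs over the order ideals. The classes $\VP$ and $\VBP$ over $\bC$ are recalled in Subsection \ref{complexity}.

\begin{theorem}\label{complete}
\begin{enumerate}
\item The quiver $Q_{T,n}$ has a reddening sequence of length $|T|n(n+1)/2$ along which all matrix entries are $0$ or $\pm1$. The polynomial $F_{T,n}$ is the $F$-polynomial of a cluster variable whose $g$-vector has the form $-e_i$.
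\item Let $(p_r)_{r\ge1}$ be a family in $\VP$. Then $p_r$ is a linear combination of $r^{O(1)}$ specializations of one polynomial $F_{T,n}$ with $n|T|\le r^{O(1)}$. In each specialization every variable is replaced by a variable or a constant.
\item Suppose that the polynomials $F_{T,n}$ have perfect matching formulas of size polynomial in $n|T|$, or are determinants of matrices of such size with affine linear entries. Then $\VP=\VBP$.
\end{enumerate}
\end{theorem}

So $\VP$ is exactly the complexity of cluster expansions when the quantity $s$ is polynomially bounded. In particular, the bound in Corollary \ref{matching}(1) cannot be improved to $s^{O(1)}$ unless $\VP=\VBP$.

We point out two limitations. Unlike the formulas of \cite{MSW,Y}, ours are not cancellation-free, and the constants in Corollary \ref{matching}(1) may be negative. Also, Theorem \ref{main} holds for every $B$, but we prove no size bound when $B$ has no reddening sequence.

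\section{Preliminary}\label{prelim}

\subsection{Cluster algebras with principal coefficients}

We follow the conventions of \cite{FZ2} and write $[a]_+=\max(a,0)$. For a quiver, $b_{ij}$ is the number of arrows $i\to j$ minus the number of arrows $j\to i$. The initial cluster is $(x_1,\dots,x_m)$, the coefficients are $y_1,\dots,y_m$, and
\[
\hy_j:=y_j\prod_ix_i^{b_{ij}}.
\]
The extended exchange matrix of a seed $t$ has upper part $(b_{ij}^t)$ and lower part $(c_{ij}^t)$. The columns $c_j$ of the lower part are the \emph{$c$-vectors}. If $c_k\ge0$, the mutation at $k$ replaces $c_k$ by $-c_k$, and $c_j$ by $c_j+[b^t_{kj}]_+c_k$ for $j\ne k$.

The $F$-polynomials of the initial seed equal $1$. The mutation at $k$ changes only $F_k$, by the rule \cite[Proposition 5.1]{FZ2}
\begin{equation}\label{Frec}
F_kF_k'=\prod_iy_i^{[c^t_{ik}]_+}F_i^{[b^t_{ik}]_+}+\prod_iy_i^{[-c^t_{ik}]_+}F_i^{[-b^t_{ik}]_+}.
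\end{equation}
Every $F$-polynomial has non-negative coefficients and constant term $1$ \cite{GHKK}. The $g$-vectors of a seed $t$ form a basis of $\bZ^m$, and we denote by $\sigma_t$ the cone that they span. For a quiver, this basis is dual to the basis of $c$-vectors \cite{NZ}.

In Section \ref{trees} we also use two facts valid for arbitrary frozen variables. Here $\hy_j$ denotes the Laurent monomial, in the cluster variables and frozen variables of a seed, whose exponent vector is the $j$-th column of the extended exchange matrix.

First, the mutation at $k$ gives \cite[Proposition 3.9]{FZ2}
\begin{equation}\label{yhat}
\hy_j'=\hy_j\,\hy_k^{[b_{kj}]_+}(1+\hy_k)^{-b_{kj}}\qquad(j\ne k).
\end{equation}
Second, by the \emph{separation formula} \cite[Corollary 6.3]{FZ2}, a cluster variable with $F$-polynomial $F$ is a Laurent monomial times $F(\hy)$. The exponent of a frozen variable in this monomial is minus its smallest exponent among the terms of $F(\hy)$.

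\subsection{Scattering diagrams}

Let $A=\bQ[x_1^{\pm1},\dots,x_m^{\pm1}][[y_1,\dots,y_m]]$. For $u\in\bR^m$ and $e\in\bZ_{\ge0}^m$, put
\[
\langle u,e\rangle=\sum_id_iu_ie_i,\qquad |e|=\sum_ie_i,\qquad e^\perp=\{u\mid\langle u,e\rangle=0\}.
\]
For $e\ne0$, an \emph{elementary automorphism of direction $e$} is a continuous automorphism of $A$ of the form
\[
x^h\mapsto x^hf^{\langle h,e\rangle},\qquad y_j\mapsto y_j,\qquad\text{where}\quad f\in1+\hy^e\,\bQ[[\hy^e]].
\]
It fixes $\hy^e$ because $\langle Be,e\rangle=0$. Hence its inverse is also elementary of direction $e$. It is the identity modulo $\fm^{N+1}$ if $|e|>N$.

A \emph{wall} is a rational polyhedral cone of dimension $m-1$ in some $e^\perp$, together with an elementary automorphism of direction $e$. A path crossing the wall picks up this automorphism or its inverse, according to the direction of crossing. We use the following results of Gross, Hacking, Keel and Kontsevich; see \cite{Nak} for an account in the conventions of \cite{FZ2}.

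\begin{theorem}[{\cite[Sections 1, 2 and 4]{GHKK}}]\label{GHKK}
For every skew-symmetrizable $B$ there is a collection of walls with the following properties.
\begin{enumerate}
\item For each $N$, only finitely many walls act non-trivially modulo $\fm^{N+1}$.
\item The composite $\fp_{u,v}$ of the automorphisms along a generic path from $u$ to $v$ depends only on the generic points $u$ and $v$. Thus $\fp_{u,w}=\fp_{v,w}\circ\fp_{u,v}$.
\item Let $t$ be a seed, $u$ a generic point of $\sigma_t$, and $v\in\bR_{>0}^m$. For $g\in\sigma_t\cap\bZ^m$, the element $\fp_{u,v}(x^g)$ is the cluster monomial with $g$-vector $g$.
\end{enumerate}
\end{theorem}

No wall meets $\bR_{>0}^m$ or $\bR_{<0}^m$, so the next definition involves no choice.

\begin{definition}\label{defDT}
The \emph{Donaldson--Thomas transformation} is $\DT:=\fp_{v_-,v_+}$, where $v_-\in\bR_{<0}^m$ and $v_+\in\bR_{>0}^m$. We define power series $D_i$ by $\DT(x_i^{-1})=x_i^{-1}D_i(\hy)$.
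\end{definition}

If $t$ is the last seed of a reddening sequence, then $\sigma_t=\bR_{\le0}^m$. By Theorem \ref{GHKK}(3), the $D_i$ are then the $F$-polynomials of $t$, as in the introduction.

\subsection{Arithmetic circuits}\label{complexity}

A family $(p_r)$ of complex polynomials, with $p_r$ in $r^{O(1)}$ variables, lies in $\VP$ if $p_r$ has degree $r^{O(1)}$ and a circuit of size $r^{O(1)}$. It lies in $\VBP$ if $p_r$ is the determinant of a matrix of size $r^{O(1)}$ with affine linear entries. One has $\VBP\subseteq\VP$, and the inclusion is expected to be strict. A linear combination of $k$ such determinants of size at most $\ell$ is such a determinant of size $(k\ell)^{O(1)}$ \cite{MP}.

\begin{theorem}[{\cite{VSBR}}]\label{VSBR}
Let $p$ be a polynomial of degree at most $N$ with a circuit of size $s$, where $N,s\ge2$. Then $p$ has a circuit of size $(sN)^{O(1)}$, built from linear combinations and products of two factors, in which every path passes through $O(\log N)$ products. In particular, $p$ has a formula, that is, a circuit without reuse of intermediate results, of size $(sN)^{O(\log N)}$.
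\end{theorem}

\section{Proof of Theorem \ref{main}}\label{pfmain}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Taking logarithms, the conditions of Definition \ref{defWH} say three things: $\log P_i$ lies in $R^+$, it vanishes at $\lambda=1$, and it has the same terms of positive degree in $\lambda$ as $\log D_i(Y(P))$. Together they are equivalent to
\[
\log P_i=\pi\bigl(\log D_i(Y(P))\bigr).
\]
So the Wiener--Hopf factors are the fixed points of \eqref{iteration}.

If $P\equiv P'$ modulo $\fm^k$, then $Y(P)\equiv Y(P')$ modulo $\fm^{k+1}$ by \eqref{defY}. Hence the images of $P$ and $P'$ under \eqref{iteration} agree modulo $\fm^{k+1}$. Since $R$ is complete, there is a unique fixed point. It is congruent to $(1,\dots,1)$ modulo $\fm$, so $N$ iterations give it modulo $\fm^{N+1}$.
\end{proof}

The same argument shows that the Wiener--Hopf factor is unique in $R/\fm^{N+1}$. For the rest of this section we fix $N$ and work modulo $\fm^{N+1}$, both in $A$ and in $R$. We also fix a cluster monomial $x^gF(\hy)$ of a seed $t$.

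\subsection{Factoring the Donaldson--Thomas transformation}

\begin{lemma}\label{factor}
We can write $\DT=\varphi\circ\psi$ in such a way that
\begin{enumerate}
\item $\varphi$ is a product of elementary automorphisms whose directions satisfy $\langle g,e\rangle<0$,
\item $\psi$ is a product of elementary automorphisms whose directions satisfy $\langle g,e\rangle\ge0$,
\item $\varphi(x^g)=x^gF(\hy)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only the finitely many directions with $|e|\le N$ matter. Choose an open ball $U$ around $g$ that meets such a hyperplane $e^\perp$ only if $\langle g,e\rangle=0$. Choose generic points
\[
u\in U\cap(g+\bR_{>0}^m),\qquad v_+\in\bR_{>0}^m,\qquad v_-\in\bR_{<0}^m.
\]
Then $\langle u,e\rangle<0$ if $\langle g,e\rangle<0$, and $\langle u,e\rangle>0$ if $\langle g,e\rangle\ge0$.

Put $\varphi=\fp_{u,v_+}$ and $\psi=\fp_{v_-,u}$. The segment from $u$ to $v_+$ crosses $e^\perp$ only if $\langle u,e\rangle<0$. The segment from $v_-$ to $u$ crosses it only if $\langle u,e\rangle>0$. This gives (1) and (2).

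Since $g\in\sigma_t$, the ball $U$ contains a generic point $u'$ of $\sigma_t$. A path from $u'$ to $u$ inside $U$ crosses only walls with $\langle g,e\rangle=0$, and their automorphisms fix $x^g$. Hence $\varphi(x^g)=\fp_{u',v_+}(x^g)$, and (3) follows from Theorem \ref{GHKK}(3).
\end{proof}

\subsection{Passing to one variable}

Let $G$ be the group generated by the elementary automorphisms. Each $\alpha\in G$ has the form $\alpha(x_i)=x_i\,\alpha_i(\hy)$, where $\alpha_i$ is a series with constant term $1$.

Let $X$ be the set of $m$-tuples of elements of $1+\fm\subset R$. For $\xi\in X$, define a ring homomorphism $\mathrm{ev}_\xi\colon A\to R$ by
\[
x_i\mapsto\xi_i,\qquad y_j\mapsto\lambda^{-d_jg_j}y_j.
\]
It sends $\hy_j$ to $Y_j(\xi)$. For $\alpha\in G$ we have $\mathrm{ev}_\xi\circ\alpha=\mathrm{ev}_{\xi\cdot\alpha}$, where
\[
(\xi\cdot\alpha)_i:=\xi_i\,\alpha_i(Y(\xi)).
\]
Therefore $\xi\cdot(\alpha\circ\alpha')=(\xi\cdot\alpha)\cdot\alpha'$, so $G$ acts on $X$ from the right. Let $X^\pm\subset X$ be the set of tuples with entries in $R^\pm$.

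\begin{lemma}\label{action}
Let $\alpha$ be an elementary automorphism of direction $e$.
\begin{enumerate}
\item If $\langle g,e\rangle<0$ and $\xi\in X^+$, then $\xi\cdot\alpha\in X^+$ and $(\xi\cdot\alpha)|_{\lambda=0}=\xi|_{\lambda=0}$.
\item If $\langle g,e\rangle\ge0$ and $\xi\in X^-$, then $\xi\cdot\alpha\in X^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $\alpha_i(Y(\xi))$ is a power series with constant term $1$ in
\[
Y(\xi)^e=\lambda^{-\langle g,e\rangle}\,y^e\,\xi^{Be}.
\]
This lies in $\lambda R^+$ in case (1), and in $R^-$ in case (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Take $\varphi$ and $\psi$ from Lemma \ref{factor}. The tuple $a:=(\varphi_i(y))_i$ does not involve $\lambda$, so it lies in $X^+\cap X^-$. We claim that
\[
P:=a\cdot\varphi^{-1}
\]
is the Wiener--Hopf factor.

By Lemma \ref{action}(1), we have $P\in X^+$ and $P|_{\lambda=0}=a$. For any $\xi$ and $\alpha$, the value of $\xi\cdot\alpha$ at $\lambda=1$ depends only on $\alpha$ and on the value of $\xi$ at $\lambda=1$. The tuples $a$ and $(1,\dots,1)\cdot\varphi$ agree at $\lambda=1$. Applying $\varphi^{-1}$ to both, we get $P|_{\lambda=1}=(1,\dots,1)$. This is condition (1) of Definition \ref{defWH}.

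Next, by Lemma \ref{action}(2),
\[
\bigl(P_i/D_i(Y(P))\bigr)_i=P\cdot\DT=(P\cdot\varphi)\cdot\psi=a\cdot\psi\in X^-.
\]
Taking inverses gives condition (2), and the claim follows.

Finally, Lemma \ref{factor}(3) says that $F=\prod_i\varphi_i(y)^{g_i}=\prod_i(P_i|_{\lambda=0})^{g_i}$ modulo $\fm^{N+1}$. Since $N$ is arbitrary, the theorem follows.
\end{proof}

\section{Proofs of our results on circuits and perfect matchings}\label{pfcircuit}

We work in $R/\fm^{N+1}$. Let $R_N$ be the span of the monomials $y^e\lambda^k$ with $|e|\le N$ and $|k|\le W|e|$. It is a subring, it is stable under $\pi$, and it contains the elements $\lambda^{-d_jg_j}y_j$. Write an element of $R_N$ as
\[
u=\sum_{j=0}^N\ \sum_{|k|\le Wj}u_{j,k}\,\lambda^k,
\]
where $u_{j,k}\in\bQ[y]$ is homogeneous of degree $j$. We call the $O(N^2W)$ polynomials $u_{j,k}$ the \emph{components} of $u$. In our circuit each component is held at a single node. It is never expanded into monomials.

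\begin{lemma}\label{cost}
Consider the following operations in $R_N$: sum, product, the map $\pi$, inverse and logarithm of an element of $1+\fm$, and exponential of an element of $\fm$. For each of them, the components of the result are computed from those of the arguments by a circuit over $\bQ$ of size $O(N^4W^2)$.
\end{lemma}

\begin{proof}
Sums and $\pi$ need $O(N^2W)$ operations. A product needs one multiplication and one addition for each pair of components.

For the other operations, write $u_j=\sum_ku_{j,k}\lambda^k$ and let $j\ge1$. If $u_0=1$ and $v=u^{-1}$, then $v_j=-\sum_{i=1}^ju_iv_{j-i}$. If $u=\exp p$, then applying the derivation that multiplies the part of degree $j$ by $j$ gives
\[
j\,u_j=j\,p_j+\sum_{i=1}^{j-1}i\,p_i\,u_{j-i}.
\]
This determines $u$ from $p$, and $p$ from $u$, degree by degree. Each of these recursions uses every pair of components at most once and divides only by positive integers.
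\end{proof}

\begin{proof}[Proof of Theorem \ref{circuit}]
We count the operations of Lemma \ref{cost} in one application of \eqref{iteration}. A reddening sequence mutates at every vertex, so $L\ge m$.

By repeated squaring, $Y(P)$ is obtained from $P$ in $O(m^2\log\beta)$ operations. To obtain all the $D_i(Y(P))$, we run the recursion \eqref{Frec} along the reddening sequence with $y_j$ replaced by $Y_j(P)$. Each division is by an element of $1+\fm$, because $F$-polynomials have constant term $1$ and $Y_j(P)\in\fm$. Each of the $L$ steps takes $O(m\log\beta)$ operations. Applying $\log$, $\pi$ and $\exp$ takes $3m$ more.

So $N$ applications of \eqref{iteration} take $O(NLm\log\beta)$ operations. By Lemma \ref{cost} and Theorem \ref{main}(1), a circuit of size $O(s)$ computes the components of the Wiener--Hopf factor $P$ modulo $\fm^{N+1}$.

The components of $P_i|_{\lambda=0}$ are among those of $P_i$. With $O(m)$ further operations we obtain the components of
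\[
\exp\Bigl(\sum_ig_i\log P_i|_{\lambda=0}\Bigr).
\]
Their sum is $F$, by Theorem \ref{main}(2) and because $\deg F\le N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{matching}]
(1) By Theorems \ref{circuit} and \ref{VSBR}, $F$ has a formula of size $s^{O(\log N)}$. We convert it into a graph in the standard way. Represent a variable or a constant by one weighted directed edge, a sum by parallel composition, and a product by series composition. The result is a planar acyclic network whose weighted sum over the paths from the source to the sink is $F$. At each of its vertices the incoming edges are consecutive.

Split every vertex other than the source and the sink into two vertices, joined by an edge of weight $1$. One of them keeps the incoming edges and the other keeps the outgoing edges. The new graph is planar and bipartite. Since the network is acyclic, a perfect matching consists of one path from the source to the sink, together with the new edges at all vertices off this path. This is a weight-preserving bijection between perfect matchings and paths.

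(2) We use Zippel's interpolation \cite{Z}, which is deterministic here thanks to positivity. Put $F^{(j)}=F(y_1,\dots,y_j,1,\dots,1)$. Since the coefficients of $F$ are non-negative, the support of $F^{(j)}$ is the projection of the support of $F$ to the first $j$ coordinates.

Suppose that the support of $F^{(j-1)}$ is known. Then the support of $F^{(j)}$ lies in a known set of $K'\le K(N+1)$ monomials. Let $q_1,\dots,q_j$ be the first $j$ primes, and evaluate the circuit at the points $(q_1^k,\dots,q_j^k,1,\dots,1)$ for $0\le k<K'$. Distinct monomials take distinct values at $(q_1,\dots,q_j)$. So the coefficients of $F^{(j)}$ are the solution of an invertible Vandermonde system. Doing this for $j=1,\dots,m$ gives $F$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{acyclic}]
By \cite{CK,DWZ}, the sum is the $F$-polynomial of a cluster monomial for the matrix $B$ of the opposite quiver. If $f$ is the dimension vector of $M$, its $g$-vector is given by $g_i=-f_i+\sum_j[-b_{ij}]_+f_j$. Hence $W\le\beta N$.

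Mutate each vertex once, always at a sink. Each step only changes signs in the extended exchange matrix, and the final $c$-vectors are $-e_1,\dots,-e_m$. So Theorem \ref{circuit} applies with $L=m$.
\end{proof}

\section{Cluster variables from rooted trees}\label{trees}

\subsection{The reddening sequence and the $F$-polynomial}

The quiver $Q_{T,n}$ is a triangle product of $T$ with a linear quiver. The mutation sequence below is of a known kind (compare \cite{GLS,GK,SW}). We verify directly what we need about it.

Order the vertices of $T$ so that children come before their parents. For $1\le\ell\le n$, \emph{round $\ell$} is the following sequence: for each $v\in T$ in this order, mutate at $(v,1),(v,2),\dots,(v,\ell)$. We perform the rounds $n,n-1,\dots,1$. We call $h$ the \emph{level} of $(v,h)$.

\begin{lemma}\label{rounds}
Whenever $(v,h)$ is about to be mutated, it has exactly the following arrows: one from $(u,h)$ for each neighbor $u$ of $v$ in $T$, and one to each of the vertices $(v,h-1)$ and $(v,h+1)$ that exists. The whole sequence is a reddening sequence, and all matrix entries along it are $0$ or $\pm1$.
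\end{lemma}

\begin{proof}
In round $\ell$, say that an edge $\{u,v\}$ of $T$ \emph{points to $v$} if the arrows between its two columns, on the levels at most $\ell$, are exactly the arrows $(u,h)\to(v,h)$ and $(v,h+1)\to(u,h)$. Assume inductively that the following hold at the start of the round.
\begin{itemize}
\item The full subquiver on the levels at most $\ell+1$ is that of $Q_{T,n}$.
\item Arrows join only equal or adjacent levels.
\end{itemize}

Suppose that all edges at $v$ point to $v$ when its column is reached. If $\ell<n$, suppose also that the arrow $(v',\ell+1)\to(v,\ell)$ has been cancelled for each child $v'$ of $v$. Then $(v,1)$ has the stated arrows. If $(v,h)$ has the stated arrows, mutating it reverses them and adds arrows $(u,h)\to(v,h\pm1)$. For $h<\ell$, the new arrow $(u,h)\to(v,h+1)$ cancels $(v,h+1)\to(u,h)$, so $(v,h+1)$ has the stated arrows in turn. For $h=\ell<n$, the same cancellation occurs if $u$ is the parent of $v$, and a single new arrow appears if $u$ is a child.

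After the column of $v$, all edges at $v$ point away from $v$. Since children come before parents, both suppositions therefore hold for every column. During the round each edge of $T$ is reversed twice. So the full subquiver on the levels at most $\ell$ is restored, which gives the inductive hypothesis for round $\ell-1$. No multiple arrows arise.

It remains to follow the $c$-vectors. The outgoing arrows of a mutated vertex stay in its column, so a mutation at a positive $c$-vector affects only that column. We omit $v$ from the notation. At the start of round $\ell$ we have, inductively, $c_h=e_{h+n-\ell}$ for $h\le\ell$, and $c_{\ell+1}=-(e_{n-\ell}+\dots+e_n)$ if $\ell<n$. When level $h$ is mutated, its $c$-vector is $e_{n-\ell+1}+\dots+e_{n-\ell+h}$, which is positive. At the end of the round,
\[
c_h=e_{h+n-\ell+1}\quad(h<\ell),\qquad c_\ell=-(e_{n-\ell+1}+\dots+e_n),\qquad c_{\ell+1}=-e_{n-\ell}\quad(\text{if }\ell<n).
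\]
All entries stay in $\{0,\pm1\}$, and after round $1$ we have $c_h=-e_{n+1-h}$ for all $h$. By duality, the final $g$-vectors are the negatives of the standard basis vectors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}(1)]
Let $k_1,\dots,k_m$ be the vertices in the order in which round $n$ mutates them, and let $z$ be the cluster variable created at $k_m$. This vertex has level $n$ and is not mutated again. So $z$ belongs to the last seed, and its $g$-vector has the form $-e_i$. In view of Lemma \ref{rounds}, it remains to find its $F$-polynomial.

Let $t_j$ be the seed just before the mutation at $k_j$. Give $\Omega_j=\{k_j,\dots,k_m\}$ the induced partial order. We show by descending induction on $j$ that the $F$-polynomial of $z$ with respect to $t_j$ is the generating function $J_j$ of the order ideals of $\Omega_j$. The case $j=1$ is our assertion. For $j=m$ both polynomials equal $1+y_{k_m}$.

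Let $j<m$ and $k=k_j=(v,h)$. Put $a=(u,h)$ if $v$ has a parent $u$, and put $b=(v,h+1)$ if $h<n$. Terms involving a vertex that does not exist are omitted below. By Lemma \ref{rounds}, the only arrows of $t_j$ between $k$ and $\Omega_{j+1}$ are $a\to k\to b$.

Give $t_j$ principal coefficients, and use primes for $t_{j+1}$. By \eqref{yhat},
\[
\hy_a'=\hy_a(1+\hy_k),\qquad \hy_b'=\frac{\hy_b\hy_k}{1+\hy_k},\qquad \hy_i'=\hy_i\quad(i\in\Omega_{j+1}\setminus\{a,b\}).
\]
The variable $z$ is reached from $t_{j+1}$ by mutations in $\Omega_{j+1}$, so we may regard all other vertices as frozen. The variable $x_k'$ has exponent $1$ in $\hy_a'$, exponent $-1$ in $\hy_b'$, and does not occur in the other $\hy_i'$ with $i\in\Omega_{j+1}$. If $a$ exists, every ideal containing $b$ contains $a$. Hence the smallest exponent of $x_k'$ in $J_{j+1}(\hy')$ is $-\epsilon$, where $\epsilon=0$ if $a$ exists and $\epsilon=1$ otherwise.

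Since $x_k'$ is a Laurent monomial times $1+\hy_k$, the separation formula shows that $z$ is a Laurent monomial times
\[
(1+\hy_k)^\epsilon J_{j+1}(\hy').
\]
In this expression, the term of an ideal $I\subseteq\Omega_{j+1}$ is $\prod_{i\in I}\hy_i$ multiplied by
\[
\hy_k\ \text{ if }b\in I,\qquad 1\ \text{ if $a$ exists and }a\notin I,\qquad 1+\hy_k\ \text{ otherwise}.
\]
The elements of $\Omega_{j+1}$ below $k$ are those $\le a$, and the elements above $k$ are those $\ge b$. So these factors list exactly the extensions of $I$ to an ideal of $\Omega_j$, and the expression equals $J_j(\hy)$. Both $J_j$ and the $F$-polynomial of $z$ have constant term $1$, so they coincide.
\end{proof}

\subsection{Simulating circuits}

An ideal of $T\times\{1,\dots,n\}$ is the same as a function $\eta\colon T\to\{0,\dots,n\}$ with $\eta(v)\le\eta(u)$ whenever $u$ is the parent of $v$. Let $f_T(h)$ be the sum of the terms of $F_{T,n}$ in which $\eta$ has value $h$ at the root $o$. Then $F_{T,n}$ is the sum of the coordinates of the vector $f_T=(f_T(0),\dots,f_T(n))$.

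Let $S$ be the lower triangular matrix of size $n+1$ whose entries on and below the diagonal all equal $1$. If $T_1,\dots,T_q$ are the subtrees at the children of $o$, then
\begin{equation}\label{treerec}
f_T(h)=y_{o,1}\cdots y_{o,h}\prod_{i=1}^q(Sf_{T_i})(h).
\end{equation}

\begin{lemma}\label{borel}
Every invertible lower triangular complex matrix of size $n+1$ is a product of $(n+1)(n+2)$ matrices of the form $\Lambda S$, with $\Lambda$ diagonal and invertible.
\end{lemma}

\begin{proof}
Let $\mathbb{B}$ be the group of invertible lower triangular matrices and $\mathbb{T}$ its diagonal torus. Let $Z_k$ be the Zariski closure in $\mathbb{B}$ of the set $(\mathbb{T}S)^k$ of products of $k$ factors. It is irreducible, and $xZ_k\subseteq Z_{k+1}$ for all $x\in\mathbb{T}S$.

Suppose that $\dim Z_k=\dim Z_{k+1}$ for some $k\ge1$. Then all these inclusions are equalities. So the stabilizer $H\subseteq\mathbb{B}$ of $Z_k$ under left multiplication contains $S^{-1}\mathbb{T}S$. It also contains $\mathbb{T}$. Write $E_{ij}$ for the matrix units. The Lie algebra of $H$ contains the diagonal matrices and is stable under conjugation by $\mathbb{T}$. It also contains $S^{-1}E_{hh}S$, whose $(h+1,h)$ entry is $-1$. Hence it contains every $E_{h+1,h}$. This gives $H=\mathbb{B}$, and so $Z_k=\mathbb{B}$.

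Thus the dimensions increase strictly until $Z_k=\mathbb{B}$. In particular, for $k=\dim\mathbb{B}$ the constructible set $(\mathbb{T}S)^k$ contains a dense open subset of $\mathbb{B}$. The product of two dense open subsets of a connected algebraic group is the whole group. So $(\mathbb{T}S)^{2k}=\mathbb{B}$, and $2k=(n+1)(n+2)$.
\end{proof}

We say that a vector $f\in\bC[z_1,\dots,z_q]^{n+1}$ is \emph{realized} by $T$ if it is a non-zero scalar multiple of a specialization of $f_T$ in which each variable is replaced by a constant or by some $z_i$. We write $\odot$ for the coordinatewise product.

\begin{proposition}\label{operations}
Let $f$ and $f'$ be realized by $T$ and $T'$.
\begin{enumerate}
\item For every invertible lower triangular matrix $C$, the vector $Cf$ is realized by a tree with $|T|+O(n^2)$ vertices that does not depend on $C$.
\item The vector $f\odot f'$ is realized by a tree with $|T|+|T'|+O(n^2)$ vertices.
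\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{treerec}, adding a new root above $T$ and specializing its variables to non-zero constants realizes $\Lambda Sf$, for any invertible diagonal $\Lambda$. So (1) follows from Lemma \ref{borel}.

For (2), first realize $S^{-1}f$ and $S^{-1}f'$ by (1). Then join the two trees at a new root whose variables are all set to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}(2) and (3)]
Let $p=p_r$ have variables $z_1,\dots,z_q$. By Theorem \ref{VSBR}, there are polynomials $w_0,\dots,w_n$ with $n\le r^{O(1)}$ such that $w_0=1$, $w_i=z_i$ for $1\le i\le q$, $w_n=p$, and
\[
w_h=\Bigl(\sum_{j<h}C_{hj}w_j\Bigr)\Bigl(\sum_{j<h}C'_{hj}w_j\Bigr)\qquad(q<h\le n).
\]
Moreover, every chain of dependencies among these products has length at most some $\Delta=O(\log r)$. Complete $C$ and $C'$ to lower triangular matrices by setting $C_{hh}=C'_{h0}=1$ for $h\le q$, with all remaining entries zero. Define
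\[
f^{(0)}=(1,z_1,\dots,z_q,1,\dots,1),\qquad f^{(\ell+1)}=Cf^{(\ell)}\odot C'f^{(\ell)}.
\]
The coordinates $0,\dots,q$ never change. By induction, $f^{(\ell)}(h)=w_h$ for every product $w_h$ of depth at most $\ell$. Hence $p$ is the sum of the coordinates of $E_{nn}f^{(\Delta)}$.

Next we build $f^{(0)}$. Let $a_i$ be the vector with $a_i(h)=1$ for $h<i$ and $a_i(h)=z_i$ for $h\ge i$. It is realized by a tree with one vertex. Let $C_i$ be the lower triangular matrix with $(C_if)(i)=f(i)$ and $(C_if)(h)=f(0)$ for $h\ne i$. Then
\[
f^{(0)}=C_1a_1\odot\dots\odot C_qa_q.
\]

Writing the recursion out in full, we obtain an expression for $E_{nn}f^{(\Delta)}$ in the vectors $a_i$. It uses at most $K$ products $\odot$ and at most $K$ applications of lower triangular matrices, where $K=O(2^\Delta q)\le r^{O(1)}$.

These matrices may be singular, so we add $\varepsilon$ times the identity to each of them. The sum of the coordinates becomes a polynomial $p(\varepsilon)$ of degree at most $K$ in $\varepsilon$, with $p(0)=p$. For all but finitely many $\varepsilon\in\bC$ the matrices are invertible. For these values, Proposition \ref{operations} shows that $p(\varepsilon)$ is a scalar multiple of a specialization of $F_{T,n}$, for one tree $T$ with $O(Kn^2)$ vertices. Lagrange interpolation at $K+1$ such values proves (2).

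By Kasteleyn's theorem \cite{Ka}, a perfect matching formula gives a determinant with affine linear entries whose size is half the number of vertices. So under either hypothesis of (3), part (2) writes every family in $\VP$ as a linear combination of polynomially many determinants of polynomial size. Such a family lies in $\VBP$, as recalled in Subsection \ref{complexity}.
\end{proof}

\begin{thebibliography}{GHKK}

\bibitem[CC]{CC} P. Caldero and F. Chapoton, {\it Cluster algebras as Hall algebras of quiver representations}, Comment. Math. Helv. 81 (2006) 595--616.

\bibitem[CK]{CK} P. Caldero and B. Keller, {\it From triangulated categories to cluster algebras II}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006) 983--1009.

\bibitem[DL]{DL} J. De Loera, {\it A determinantal formula for cluster variables in cluster algebras from surfaces}, arXiv:2410.14554.

\bibitem[DWZ]{DWZ} H. Derksen, J. Weyman and A. Zelevinsky, {\it Quivers with potentials and their representations II: Applications to cluster algebras}, J. Amer. Math. Soc. 23 (2010) 749--790.

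\bibitem[FZ1]{FZ1} S. Fomin and A. Zelevinsky, {\it Cluster algebras I: Foundations}, J. Amer. Math. Soc. 15 (2002) 497--529.

\bibitem[FZ2]{FZ2} S. Fomin and A. Zelevinsky, {\it Cluster algebras IV: Coefficients}, Compos. Math. 143 (2007) 112--164.

\bibitem[GMN]{GMN} D. Gaiotto, G. Moore and A. Neitzke, {\it Four-dimensional wall-crossing via three-dimensional field theory}, Comm. Math. Phys. 299 (2010) 163--224.

\bibitem[GLS]{GLS} C. Geiss, B. Leclerc and J. Schr\"oer, {\it Kac--Moody groups and cluster algebras}, Adv. Math. 228 (2011) 329--433.

\bibitem[GK]{GK} V. Genz and G. Koshevoy, {\it Maximal green sequences for triangle products}, preprint (2020).

\bibitem[GS]{GS} A. Goncharov and L. Shen, {\it Donaldson--Thomas transformations of moduli spaces of $G$-local systems}, Adv. Math. 327 (2018) 225--348.

\bibitem[GHKK]{GHKK} M. Gross, P. Hacking, S. Keel and M. Kontsevich, {\it Canonical bases for cluster algebras}, J. Amer. Math. Soc. 31 (2018) 497--608.

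\bibitem[Gu]{Gu} M. Gupta, {\it A formula for $F$-polynomials in terms of $C$-vectors and stabilization of $F$-polynomials}, arXiv:1812.01910.

\bibitem[Ka]{Ka} P. W. Kasteleyn, {\it Graph theory and crystal physics}, in: Graph Theory and Theoretical Physics, Academic Press (1967) 43--110.

\bibitem[KD]{KD} B. Keller and L. Demonet, {\it A survey on maximal green sequences}, Contemp. Math. 758 (2020) 267--286.

\bibitem[KS1]{KS1} M. Kontsevich and Y. Soibelman, {\it Stability structures, motivic Donaldson--Thomas invariants and cluster transformations}, arXiv:0811.2435.

\bibitem[KS2]{KS2} M. Kontsevich and Y. Soibelman, {\it Analyticity and resurgence in wall-crossing formulas}, Lett. Math. Phys. 112 (2022).

\bibitem[MP]{MP} G. Malod and N. Portier, {\it Characterizing Valiant's algebraic complexity classes}, J. Complexity 24 (2008) 16--38.

\bibitem[MSW]{MSW} G. Musiker, R. Schiffler and L. Williams, {\it Positivity for cluster algebras from surfaces}, Adv. Math. 227 (2011) 2241--2308.

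\bibitem[Nag]{Nag} K. Nagao, {\it Donaldson--Thomas theory and cluster algebras}, Duke Math. J. 162 (2013) 1313--1367.

\bibitem[Nak]{Nak} T. Nakanishi, {\it Cluster algebras and scattering diagrams}, MSJ Memoirs 41 (2023).

\bibitem[NZ]{NZ} T. Nakanishi and A. Zelevinsky, {\it On tropical dualities in cluster algebras}, Contemp. Math. 565 (2012) 217--226.

\bibitem[PB]{PB} J. S. Provan and M. O. Ball, {\it The complexity of counting cuts and of computing the probability that a graph is connected}, SIAM J. Comput. 12 (1983) 777--788.

\bibitem[R]{R} M. Reineke, {\it The Harder--Narasimhan system in quantum groups and cohomology of quiver moduli}, Invent. Math. 152 (2003) 349--368.

\bibitem[SW]{SW} L. Shen and D. Weng, {\it Cluster structures on double Bott--Samelson cells}, Forum Math. Sigma 9 (2021) e66.

\bibitem[VSBR]{VSBR} L. G. Valiant, S. Skyum, S. Berkowitz and C. Rackoff, {\it Fast parallel computation of polynomials using few processors}, SIAM J. Comput. 12 (1983) 641--644.

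\bibitem[Y]{Y} T. Yurikusa, {\it Combinatorial cluster expansion formulas from triangulated surfaces}, Electron. J. Combin. 26 (2019).

\bibitem[Z]{Z} R. Zippel, {\it Probabilistic algorithms for sparse polynomials}, Lecture Notes in Comput. Sci. 72 (1979) 216--226.

\end{thebibliography}

\end{document}
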